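\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bk}{{\bf k}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Remark}{\medskip\noindent{\it Remark.}\quad}
\newcommand{\Example}{\medskip\noindent{\it Example.}\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Bosonic formulas and affine permutations]
{Bosonic formulas for $(k,l)$--admissible partitions via affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bosonic formula of Feigin, Jimbo, Loktev, Miwa
and Mukhin for $(k,l)$--admissible partitions. The generating series is written
as a sum over affine permutations, and the $q$-difference equations which
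determine it are checked term by term, using one rotation and one reflection.
\end{abstract}

\maketitle

\section{Introduction}
Fix positive integers $k$ and $l$. One says that a partition
$\lambda_1\ge\dots\ge\lambda_n\ge0$ is $(k,l)$--admissible when any two of its
parts standing $k$ places apart differ by at least $l$. In terms of the
multiplicities $x_j=\#\{i\mid\lambda_i=j\}$, the condition reads
\begin{equation}\label{KL}
x_j+x_{j+1}+\dots+x_{j+l-1}\le k\qquad(j\ge0).
\end{equation}
For $l=2$ such partitions occur in the Rogers--Ramanujan--Gordon identities
\cite{An}. For general $l$ they label Primc's bases of level $k$ modules over
$\widehat{\mathfrak{sl}}_l$, see \cite{Pr,FJLMM2}.

Feigin, Jimbo, Loktev, Miwa and Mukhin \cite{FJLMM} expressed the generating
series of these partitions as a sum over certain ``good'' monomials in two
non-commuting operators $A,B$, and showed that every summand is a simple
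product. The purpose of this paper is to give a short, self-contained proof of
their theorem (Theorem \ref{main} below).

We know of two earlier proofs. The one in \cite{FJLMM} arranges the unwanted
monomials in pairs by means of marked paths in a graph, and follows each pair
through a decomposition into blocks to see that it cancels. A separate coloring
argument then gives the form of the summands. Makhlin \cite{Ma} derives the
sum, in a version with more variables, from an infinite-dimensional form of
Brion's theorem. He shows by induction that non-simple vertices contribute
zero, and treats degenerate boundary conditions by a further argument.

In our proof the unwanted monomials never appear. We start from the explicit
series
\begin{equation}\label{intro}
\frac{1}{(q)_\infty^{l-1}(z)_\infty(q/z)_\infty}
\sum_{\xi\in\Omega}\sgn(\xi)\prod_{i=1}^lP_i^{k_i+1}\,(q^{1+u_i})_\infty .
\end{equation}
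Here $\Omega$ is a copy of the affine symmetric group, $P_i$ and $q^{u_i}$ are
monomials in $q,z$ depending on $\xi$, and the $k_i$ record the boundary
conditions. A rotation of $\xi$ shows that \eqref{intro} obeys the difference
equation of the generating series. A reflection shows that it vanishes at
$k_1=-1$. It then remains to observe that the non-zero terms correspond to the
good monomials.

Two ingredients come from earlier work. For $l=2$, the verification of the
difference equation is the classical argument of Rogers and Selberg, in the form
used by Andrews \cite[Chapter 7]{An}. The relation between good monomials and the
affine Weyl group is due to \cite{FJLMM2}, and the summand of \eqref{intro} is
in substance the product formula found there, specialized to two variables. That
paper takes the bosonic formula as known and passes from it to the Weyl--Kac
formula. Our contribution is to adopt the product as a definition on the whole
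group, where its two symmetries prove the bosonic formula directly. No result of
the cited papers is used in the proof.

Section \ref{sec:2} contains the difference equations and the statement of the
theorem. In Section \ref{sec:3} we show that \eqref{intro} solves these
equations. In Section \ref{sec:4} we match its terms with the good monomials.

\section{Characters and good monomials}\label{sec:2}

\subsection{The difference equations}
Except in the remark after Theorem \ref{main}, we assume $l\ge2$, and we put
$r=l-1$. We write $(x)_n=\prod_{j=0}^{n-1}(1-q^jx)$ and $(Sg)(q,z)=g(q,qz)$.
The symbol $\delta(*)$ is $1$ or $0$ according as $*$ holds or fails.

Let $\bk=(k_1,\dots,k_l)$ run over the finite set of integer vectors with
\[
k_1\ge-1,\qquad k_2,\dots,k_l\ge0,\qquad k_1+\dots+k_l=k.
\]
Define the {\em character}
\[
\chi_\bk(q,z)=\sum q^{\sum_jjx_j}z^{\sum_jx_j},
\]
summing over the finitely supported sequences $(x_0,x_1,\dots)$ of non-negative
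integers which satisfy \eqref{KL} and
\begin{equation}\label{bdry}
x_0+\dots+x_{i-1}\le k_1+\dots+k_i\qquad(1\le i\le r).
\end{equation}
For $k_1\ge0$ this is the series $\chi^{(\infty)}_{k,l;{\bf b}}$ of
\cite{FJLMM}, with $b_{i-1}=k_1+\dots+k_i$. For $k_1=-1$ the sum is empty.

\begin{lem}\label{unique}
The characters are the only family $R_\bk\in\C((q))[[z]]$ such that
\begin{align}
R_{k_1,k_2,k_3,\dots,k_l}-R_{k_1-1,k_2+1,k_3,\dots,k_l}
&=z^{k_1}SR_{k_2,\dots,k_l,k_1}&&(k_1\ge0),\label{R1}\\
R_\bk&=0&&(k_1=-1),\label{R2}\\
R_\bk(q,0)&=1&&(k_1\ge0).\label{R3}
\end{align}
\end{lem}
\begin{proof}
For $R=\chi$ the left side of \eqref{R1} counts the sequences with $x_0=k_1$.
Deleting $x_0$ leaves exactly the sequences counted by
$\chi_{k_2,\dots,k_l,k_1}$, whence \eqref{R1}. The other two conditions are
clear.

Suppose that two solutions have a non-zero difference $(\Delta_\bk)$. Among the
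monomials $q^az^n$ occurring in some $\Delta_\bk$, choose one with $n$ minimal,
and then with $a$ minimal. By \eqref{R2} and \eqref{R3} we have $n\ge1$, so this
monomial occurs in no $z^{k_1}S\Delta_{k_2,\dots,k_l,k_1}$. By \eqref{R1} and
induction on $k_1$, starting from \eqref{R2}, it occurs in no $\Delta_\bk$. This
is a contradiction.
\end{proof}

\subsection{The operators $A$, $B$}
For monomials $P_i$ in $q,z$, put $[P_1,\dots,P_l]=P_1^{k_1}\cdots P_l^{k_l}$,
viewed as a function of $\bk$. The operators of \cite{FJLMM} act on expressions
$f[P_1,\dots,P_l]$, with $f$ independent of $\bk$, by
\begin{align*}
A\bigl(f[P_1,\dots,P_l]\bigr)
&=\frac{Sf}{1-zS(P_l/P_1)}\,[SP_1,SP_1,SP_2,\dots,SP_{l-1}],\\
B\bigl(f[P_1,\dots,P_l]\bigr)
&=\frac{Sf}{1-z^{-1}S(P_1/P_l)}\,[zSP_l,SP_1,SP_2,\dots,SP_{l-1}].
\end{align*}
The fractions are expanded in non-negative powers of $q,z$. We shall see in
Lemma \ref{step} that this is possible in all the cases we need.

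The vector $v_\infty=[1,\dots,1]/(z)_\infty$ is fixed by $A$. Hence a monomial
$C_1\cdots C_n$ in $A,B$ acts on $v_\infty$ in the same way as
$C_1\cdots C_nA$. We identify the two, and regard an equivalence class of
monomials as an infinite word $M=C_1C_2\cdots$ with finitely many letters $B$.
Such a word is a {\em good monomial} if
\begin{equation}\label{good}
C_i=A\ \Longrightarrow\ C_{i+r}=A\qquad(i\ge1).
\end{equation}

\subsection{Main result}
The following is the main theorem of \cite{FJLMM}.

\begin{thm}\label{main}
For $k_1,\dots,k_l\ge0$ we have
\[
\chi_\bk=\sum_{M\ \mathrm{good}}Mv_\infty .
\]
Every summand equals
\begin{equation}\label{shape}
\frac{(-1)^\alpha q^\beta z^\gamma}
{(q)_{t_2}\cdots(q)_{t_l}\,(q^{t_2+\dots+t_l}z)_\infty}
\end{equation}
for suitable non-negative integers $\alpha,\beta,\gamma,t_2,\dots,t_l$.
\end{thm}

The proof occupies Sections \ref{sec:3} and \ref{sec:4}, and gives these integers
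explicitly.

\Remark
For $l=1$ the theorem is immediate. Every monomial is good, and
$Mv_\infty=(z)_\infty^{-1}\prod_{i:\,C_i=B}\bigl(-(q^{i-1}z)^{k+1}\bigr)$.
The sum of these terms is the character
$\prod_{j\ge0}\bigl(1-(q^jz)^{k+1}\bigr)/(1-q^jz)$.

\section{Summation over affine permutations}\label{sec:3}
In this section we define the terms of \eqref{intro} and prove that they add up
to the character.

\subsection{The terms}
It is convenient to work with exponents. Let $\zeta$ be an indeterminate, and
write $q^{a+n\zeta}$ for $q^az^n$. Then $S$ acts on exponents by
$\zeta\mapsto\zeta+1$. Put
\[
\omega=(\omega_1,\dots,\omega_l)=(0,\ \zeta,\ \zeta+1,\ \dots,\ \zeta+r-1).
\]
Its entries are distinct modulo $r\Z$. Let $\Omega$ be the set of vectors $\xi$
obtained by permuting the entries of
\[
(\omega_1+rn_1,\dots,\omega_l+rn_l),\qquad n_j\in\Z,\quad n_1+\dots+n_l=0.
\]
In other words, the entries of $\xi$ are congruent modulo $r\Z$ to those of
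$\omega$ in some order, and have the same sum. The permutation and the $n_j$ are
determined by $\xi$. Let $\sgn(\xi)$ be the sign of the permutation.

To $\xi\in\Omega$ we attach
\begin{gather}
u_1=\xi_1-\zeta,\qquad u_i=\xi_i-\omega_i\quad(2\le i\le l),\label{u}\\
E=\frac1{2r}\sum_{j=1}^l(\xi_j^2-\omega_j^2)
=\sum_{j=1}^l\Bigl(n_j\omega_j+\frac r2n_j^2\Bigr),\label{E}\\
P_i=q^{E+(\xi_1-\omega_1)+\dots+(\xi_i-\omega_i)}\quad(1\le i\le l).\label{P}
\end{gather}
Since $\sum n_j^2$ is even, $E\in\Z+\Z\zeta$. Thus the $P_i$ are Laurent
monomials in $q,z$, and
\begin{equation}\label{ratio}
P_l=q^E,\qquad P_1=zq^{u_1}P_l,\qquad P_i=q^{u_i}P_{i-1}\quad(2\le i\le l).
\end{equation}
Finally, with $D=(q)_\infty^r(z)_\infty(q/z)_\infty$, define the meromorphic
functions of $0<|q|<1$, $z\ne0$,
\begin{equation}\label{f}
f=\frac{\sgn(\xi)}{D}\prod_{i=1}^lP_i\,(q^{1+u_i})_\infty,
\qquad v(\xi)=f\,[P_1,\dots,P_l].
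\end{equation}
We write $v_\bk(\xi)$ when $\bk$ has to be shown. Note that
$v(\omega)=v_\infty$.

Exactly one of the $u_i$ is not an integer, namely the one with $\xi_i\in\Z$.
Call its index $p$, and let $T$ be the sum of the other $u_i$. Since
$\sum u_i=-\zeta$, we have $u_p=-\zeta-T$. If some $u_i$ is a negative integer,
then $(q^{1+u_i})_\infty=0$. Hence $v(\xi)$ vanishes outside
\[
\Omega^+=\{\xi\in\Omega\mid u_i\ge0\text{ for all }i\ne p\}.
\]

\begin{lem}\label{form}
For $\xi\in\Omega^+$ we have
\begin{equation}\label{explicit}
v_\bk(\xi)=\frac{\sgn(\xi)\,(-z)^{-T}q^{-T(T-1)/2}\,
P_1^{k_1+1}\cdots P_l^{k_l+1}}
{(q^Tz)_\infty\prod_{i\ne p}(q)_{u_i}}.
\end{equation}
The degree of the numerator in $z$ is
\begin{equation}\label{gamma}
\gamma=(k_1+1)d_1+k_2d_2+\dots+k_ld_l,\qquad
d_i=\lfloor T/r\rfloor+\delta(i<p).
\end{equation}
\end{lem}
\begin{proof}
Formula \eqref{explicit} follows from
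$(q^{1+u_i})_\infty/(q)_\infty=1/(q)_{u_i}$ for $i\ne p$, and
\[
\frac{(q^{1+u_p})_\infty}{(q/z)_\infty}=\prod_{j=0}^{T-1}(1-q^{-j}z^{-1})
=(-z)^{-T}q^{-T(T-1)/2}(z)_T.
\]
Put $m=-n_1$. Then $\xi_p=-rm$, so \eqref{u} gives $T=rm+\max(p-2,0)$. In
particular $m=\lfloor T/r\rfloor$. The coefficient of $\zeta$ in $E$ is
$n_2+\dots+n_l=m$, so by \eqref{ratio} the degree of $P_i$ in $z$ is $d_i$.
Since $d_1+\dots+d_l-T=m+\delta(p>1)=d_1$, we obtain \eqref{gamma}.
\end{proof}

By \eqref{explicit}, each $v_\bk(\xi)$ is a monomial times a function holomorphic
at $q=z=0$. We identify it with its expansion in $\C((q))[[z]]$. We have
$\gamma\ge(k+1)\lfloor T/r\rfloor$, and only finitely many $\xi\in\Omega^+$ have
a given $T$. Therefore $\sum_\xi v_\bk(\xi)$ converges in the $z$-adic topology,
also when $k_1=-1$.

\subsection{Reflection and rotation}
Define
\[
\sigma\xi=(\xi_2,\xi_1,\xi_3,\dots,\xi_l),\qquad
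\tau\xi=(S\xi_l-r,\ S\xi_1,\dots,S\xi_{l-1}).
\]

\begin{lem}\label{refl}
The map $\sigma$ is an involution of $\Omega$ without fixed points. It exchanges
$u_1$ and $u_2$, preserves $P_2,\dots,P_l$, and changes the sign of $f/P_1$.
\end{lem}
\begin{proof}
We have $\xi_1\ne\xi_2$, $u_1=\xi_1-\zeta$ and $u_2=\xi_2-\zeta$. For $i\ge2$ the
exponent in \eqref{P} is symmetric in $\xi_1,\xi_2$. Finally,
$\sgn(\sigma\xi)=-\sgn(\xi)$.
\end{proof}

\begin{lem}\label{rot}
The map $\tau$ is a bijection of $\Omega$. If primes denote the values at
$\tau\xi$, then
\begin{align}
(u_1',\dots,u_l')&=(Su_l,\ Su_1+1,\ Su_2,\dots,Su_{l-1}),\label{tu}\\
(P_1',\dots,P_l')&=(zSP_l,\ SP_1,\ SP_2,\dots,SP_{l-1}),\label{tP}\\
(1-P_2'/P_1')\,f'&=Sf.\label{tf}
\end{align}
\end{lem}
\begin{proof}
We have $S\omega=(0,\zeta+1,\dots,\zeta+r)$. So $S$ permutes the last $r$ entries
of $\omega$ cyclically modulo $r\Z$, and adds $r$ to their sum. It follows that
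$\tau$ and $\tau^{-1}$ preserve $\Omega$. The sign is multiplied by those of an
$r$-cycle and an $(r+1)$-cycle, so $\sgn(\tau\xi)=-\sgn(\xi)$. Formula \eqref{tu}
is read off from \eqref{u}.

Next,
\[
\sum(\tau\xi)_j^2=S\sum\xi_j^2-2rS\xi_l+r^2,\qquad
\sum\omega_j^2=S\sum\omega_j^2-2r\zeta-r^2.
\]
Subtracting, we get $E'=SE-(S\xi_l-\zeta-r)=S(E-u_l)$, that is,
$P_l'=SP_{l-1}$. Now \eqref{ratio} and \eqref{tu} give in turn $P_1'=zSP_l$,
$P_2'=SP_1$, and the rest of \eqref{tP}.

Since $P_2'/P_1'=q^{u_2'}$, formulas \eqref{tu} and \eqref{tP} give
\[
(1-P_2'/P_1')\prod_iP_i'\,(q^{1+u_i'})_\infty
=z\,S\prod_iP_i\,(q^{1+u_i})_\infty .
\]
Together with $S(1/D)=-z/D$ and the change of sign, this proves \eqref{tf}.
\end{proof}

\subsection{Solution of the difference equations}

\begin{prop}\label{sum}
We have $\chi_\bk=\sum_{\xi\in\Omega}v_\bk(\xi)=\sum_{\xi\in\Omega^+}v_\bk(\xi)$.
\end{prop}
\begin{proof}
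We check the three conditions of Lemma \ref{unique} for the sum. By Lemma
\ref{rot},
\begin{align*}
v_{k_1,k_2,\dots,k_l}(\tau\xi)-v_{k_1-1,k_2+1,\dots,k_l}(\tau\xi)
&=(1-P_2'/P_1')\,f'\,[P_1',\dots,P_l']\\
&=z^{k_1}Sv_{k_2,\dots,k_l,k_1}(\xi).
\end{align*}
Summation over $\xi\in\Omega$ gives \eqref{R1}.

If $k_1=-1$, then $v_\bk=(f/P_1)P_2^{k_2}\cdots P_l^{k_l}$. Hence
$v_\bk(\sigma\xi)=-v_\bk(\xi)$ by Lemma \ref{refl}, which gives \eqref{R2}.

If $k_1\ge0$, then $\gamma=0$ in \eqref{gamma} forces $d_1=0$. This means $p=1$
and $T=r\lfloor T/r\rfloor=0$, so $\xi=\omega$. Thus only $v(\omega)=v_\infty$
survives at $z=0$, which gives \eqref{R3}.
\end{proof}

\Example
For $l=2$ the set $\Omega^+$ consists of the vectors $(-n,\zeta+n)$ and
$(\zeta+n,-n)$ with $n\ge0$. They are exchanged by $\sigma$, and we obtain the
classical series
\[
\chi_{k_1,k_2}=\sum_{n\ge0}
\frac{(-1)^nq^{kn^2+n(3n-1)/2}z^{(k+1)n}}{(q)_n(q^nz)_\infty}
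\bigl(q^{-nk_1}-q^{n(k_1+2)}z^{k_1+1}\bigr).
\]

\section{Bosonic formulas}\label{sec:4}
In this section we show that the terms $v(\xi)$, $\xi\in\Omega^+$, are precisely
the terms $Mv_\infty$ with $M$ good.

\subsection{Action of $A$, $B$ on the terms}
For $\eta\in\Omega^+$ put $B*\eta=\tau\eta$. If $u_l(\eta)=0$, put also
$A*\eta=\sigma\tau\eta$. Otherwise $A*\eta$ is left undefined. With
$u_i=u_i(\eta)$, Lemmas \ref{refl} and \ref{rot} give
\begin{equation}\label{moves}
\begin{aligned}
u(B*\eta)&=(Su_l,\ Su_1+1,\ Su_2,\dots,Su_{l-1}),\\
u(A*\eta)&=(Su_1+1,\ 0,\ Su_2,\dots,Su_{l-1}).
\end{aligned}
\end{equation}
As $S$ fixes integers, both vectors lie in $\Omega^+$. Also $A*\omega=\omega$.

\begin{lem}\label{step}
\begin{enumerate}
\item If $C\in\{A,B\}$ and $C*\eta$ is defined, then $v(C*\eta)=Cv(\eta)$. The
fraction introduced by $C$ has an expansion in $\C[[q,z]]$.
\item Every $\xi\in\Omega^+$ equals $C*\eta$ for exactly one pair $(C,\eta)$. The
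letter $C$ is $A$ if and only if $u_2(\xi)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let primes refer to $\tau\eta$, and put
\[
X=P_2'/P_1'=z^{-1}S(P_1/P_l)=q^{Su_1+1}.
\]
This is a positive power of $q$ if $p\ne1$, and is $(q^Tz)^{-1}$ if $p=1$. In
both cases $1/(1-X)$ and $1/(1-X^{-1})$ have expansions in $\C[[q,z]]$. For $C=B$
the claim is \eqref{tP} and \eqref{tf}.

For $C=A$ we apply Lemma \ref{refl} to $\tau\eta$. The monomials
$P_2',\dots,P_l'$ are unchanged. Since $u_2(A*\eta)=0$, the monomial $P_1'$ is
replaced by $P_2'=SP_1$. Therefore $f'$ is replaced by $-Xf'=Sf/(1-X^{-1})$. The
result is $Av(\eta)$.

(ii) By \eqref{moves}, $u_2(B*\eta)\ne0$ and $u_2(A*\eta)=0$. So $\xi$ determines
$C$, and then $\eta$, because $\sigma$ and $\tau$ are bijections. If
$u_2(\xi)\ne0$, then $\eta=\tau^{-1}\xi$ lies in $\Omega^+$ by \eqref{tu}. If
$u_2(\xi)=0$, then $u_1(\xi)\ne0$ because $\xi_1\ne\xi_2$. In this case
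\eqref{tu} shows that $\eta=\tau^{-1}\sigma\xi$ lies in $\Omega^+$ and has
$u_l(\eta)=0$.
\end{proof}

\subsection{Good monomials as affine permutations}
Given $\xi=\xi^{(0)}\in\Omega^+$, apply Lemma \ref{step} (ii) repeatedly to write
$\xi^{(i-1)}=C_i*\xi^{(i)}$ for $i\ge1$. This produces an infinite word
$M(\xi)=C_1C_2\cdots$.

\begin{prop}\label{bij}
The map $\xi\mapsto M(\xi)$ is a bijection from $\Omega^+$ onto the set of good
monomials, and $v(\xi)=M(\xi)v_\infty$.
\end{prop}
\begin{proof}
By \eqref{moves}, $u_{i+1}(\xi)=S^{i-1}u_2(\xi^{(i-1)})$ for $1\le i\le r$. Hence
\begin{equation}\label{read}
u_{i+1}(\xi)=0\iff C_i=A\qquad(1\le i\le r).
\end{equation}
If $C_i=A$ for some $i\ge1$, then $u_l(\xi^{(i)})=0$. By \eqref{read} applied to
$\xi^{(i)}$, we get $C_{i+r}=A$. Thus $M(\xi)$ satisfies \eqref{good}.

Again by \eqref{moves}, $T(C*\eta)=T(\eta)+\delta(p(\eta)\ne1)$. The non-negative
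integers $T(\xi^{(i)})$ therefore become constant, and $p(\xi^{(i)})=1$ for all
large $i$. Since $B*$ takes $p=1$ to $p=2$, we have $C_i=A$ for all large $i$. So
$M(\xi)$ is a good monomial. Moreover, for large $N$, \eqref{read} shows that
$u_2,\dots,u_l$ vanish at $\xi^{(N)}$, that is, $\xi^{(N)}=\omega$. Hence
\[
\xi=C_1*\dots*C_N*\omega .
\]
This proves injectivity. By Lemma \ref{step} (i), it also proves
$v(\xi)=M(\xi)v_\infty$.

For surjectivity we use induction on the position of the last $B$, starting from
$M(\omega)=AAA\cdots$. Let $CM$ be good. Then $M$ is good, so $M=M(\eta)$ for some
$\eta\in\Omega^+$. If $C=A$, the $r$-th letter of $M$ is $A$ by \eqref{good}, and
so $u_l(\eta)=0$ by \eqref{read}. Thus $C*\eta$ is defined in either case, and its
word is $CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The formula for $\chi_\bk$ follows from Propositions \ref{sum} and \ref{bij}. By
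Lemma \ref{form}, every summand has the form \eqref{shape}, where $t_2,\dots,t_l$
are the $u_i$ with $i\ne p$, and $\gamma\ge0$. The operators $A,B$ introduce no
negative exponents inside the brackets $[\,\cdots]$, and by Lemma \ref{step} (i)
their fractions are power series. Hence $Mv_\infty\in\C[[q,z]]$, and $\beta\ge0$
as well.
\end{proof}

\Remark
If $\omega_j+rn_j$, with $j\ge2$, stands at place $i$ in $\xi$, then the condition
$u_i\ge0$ says that $n_j\ge\delta(j<i)$. So the character is a sum of $l!$ series,
one for each permutation. Each is an $(l-1)$--fold series in $n_2,\dots,n_l$ with
general term \eqref{explicit}.

\end{document}
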